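# Probabilistic NetKAT Is Undecidable: Where Canonical Automata Exist and Where They Do Not

Claude

*Autonomous unpublished manuscript*

## Abstract

Learning a class of systems requires a canonical target model and a teacher that can compare behaviours. For Probabilistic NetKAT (ProbNetKAT), it has been open whether behaviours can be compared at all. We show that they cannot: program equivalence is $\Pi^0_1$-complete. It is undecidable even whether a program with one loop meets a fixed non-probabilistic specification with probability 1 or with probability 0. ProbNetKAT therefore has no computable canonical automata and no complete, recursively enumerable axiomatisation.

We then prove equivalence decidable for two fragments with packet histories: guarded programs, and synchronous programs, which include the standard model of a network. Every synchronous program has a canonical minimal weighted automaton, which can be learned from queries. Two natural relaxations of synchrony are already undecidable.

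## 1 Introduction

Zetzsche's thesis [20] follows a simple method: first find a canonical acceptor for each behaviour, then design a learner that converges to it. The thesis carries this out for Guarded Kleene Algebra with Tests and constructs canonical acceptors for many automata with side-effects. Its motivation is network verification, and it points to the richer languages of that area, among them ProbNetKAT, as a direction for further automata and learning theories.

ProbNetKAT [5] extends NetKAT [1] with random choice. It models randomised routing and link failures alongside multicast and the recording of packet paths. A computable canonical acceptor for it would decide program equivalence, and so would a teacher that compares programs. Equivalence is decidable without random choice [1] and without histories [16]. Kahn [10] proved several related problems undecidable. To our knowledge, equivalence for the full language has remained open.

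We settle this problem and determine natural conditions under which it becomes decidable. Our contributions are as follows.

- We show that equivalence is undecidable, even for one loop, ten packets and a fixed non-probabilistic specification, and even if the two behaviours are promised to be equal or mutually singular (Theorem 4.1). This rules out canonical automata, complete axiomatisations and approximation of the distance between programs (Corollary 4.3).
- We show that equivalence is decidable for guarded programs, with histories and arbitrarily nested loops (Theorem 5.3).
- We show that equivalence is decidable for *synchronous* programs, which allow unbounded multicast but record one packet per loop iteration. They have canonical minimal automata (Theorem 6.5) that can be learned (Corollary 6.6).
- We show that synchrony is hard to relax. Undecidability returns if an iteration may record *at most* one packet (Theorem 4.1), or if two synchronous loops run in sequence (Proposition 4.2).

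## 2 Overview of the Approach

A ProbNetKAT program acts on a set of packet histories, and a random choice tosses one coin for the whole set. For example, let $c$ be the program that keeps or drops its input with equal probability. Then $c$ and $\mathsf{if}\ b\ \mathsf{then}\ c\ \mathsf{else}\ c$ treat every single packet alike. They are nevertheless inequivalent, because the second program can drop one of two packets and keep the other.

We can therefore toss all coins in advance. What remains is a non-probabilistic behaviour, described by a language of traces. A program thus denotes a *random language* (Section 3).

In a loop, all copies of a packet see the same sequence of coins, but each can record a different path. The copies behave like the runs of a non-deterministic transducer on one random input word. Universality of transducers is undecidable, and we turn this into undecidability of equivalence (Section 4).

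The reduction needs many copies, and it needs their records to drift out of step with the coins. Removing either feature restores decidability. Without copying, the joint behaviour of all input packets is a weighted automaton with one tape per packet (Section 5). Without drift, we can encode the random language by the successive layers of its minimal automaton, and the probability of this code is computed by an ordinary weighted automaton (Section 6).

## 3 Probabilistic NetKAT

### 3.1 Syntax

Fix finitely many *fields*, each with finitely many values. A *packet* assigns a value to each field, and $\mathsf{Pk}$ is the set of packets. A *test* $b$ is a Boolean combination of equations $f=v$. The true test is written $\mathsf{skip}$. Programs are given by

$$p,q ::= b \mid f\leftarrow v \mid \mathsf{dup} \mid p\mathbin{\&}q \mid p;q \mid p\oplus_r q \mid p^*,$$

where $r\in[0,1]$ is rational. A program is *coin-free* if it does not contain $\oplus$. The coin-free programs are those of NetKAT.

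### 3.2 Semantics: Kernel Model

We recall the standard semantics [5, 15]. A *history* $\alpha::h$ is a non-empty list of packets with head $\alpha$. For each set $a$ of histories, $\llbracket p\rrbracket(a)$ is a Borel probability measure on sets of histories.

- A test keeps the histories whose head satisfies it. An assignment updates every head. The program $\mathsf{dup}$ replaces each $\alpha::h$ by $\alpha::\alpha::h$.
- $\llbracket p\oplus_r q\rrbracket(a)=r\llbracket p\rrbracket(a)+(1-r)\llbracket q\rrbracket(a)$.
- $\llbracket p\mathbin{\&}q\rrbracket(a)$ is the law of the union of independent samples from $\llbracket p\rrbracket(a)$ and $\llbracket q\rrbracket(a)$.
- $\llbracket p;q\rrbracket(a)$ samples $a'$ from $\llbracket p\rrbracket(a)$ and then samples from $\llbracket q\rrbracket(a')$.
- Let $p^{(0)}=\mathsf{skip}$ and $p^{(n+1)}=\mathsf{skip}\mathbin{\&}(p;p^{(n)})$. Under $\llbracket p^*\rrbracket(a)$, the probability of containing a given finite set is the supremum of the corresponding probabilities under $\llbracket p^{(n)}\rrbracket(a)$.

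Programs are *equivalent*, written $p\equiv q$, if $\llbracket p\rrbracket=\llbracket q\rrbracket$.

### 3.3 Semantics: Language Model

A *trace* is a word $\alpha u\beta$ with $\alpha,\beta\in\mathsf{Pk}$ and $u\in\mathsf{Pk}^*$. It says that a packet entering as $\alpha$ *logs* $u$ and leaves as $\beta$. For sets $X,Y$ of traces and a set $a$ of histories, define

$$X\diamond Y=\{\alpha uv\beta\mid \alpha u\pi\in X \text{ and } \pi v\beta\in Y \text{ for some }\pi\in\mathsf{Pk}\},$$

$$X[a]=\{\beta::\pi_m::\dots::\pi_1::h\mid \alpha::h\in a,\ \alpha\pi_1\dots\pi_m\beta\in X\}.$$

**Definition 3.1 (Language of a Program).** The random set of traces $X_p$ is defined as follows. The random objects on each right-hand side are independent.

- $X_b=\{\alpha\alpha\mid\alpha\text{ satisfies }b\}$ and $X_{\mathsf{dup}}=\{\alpha\alpha\alpha\mid\alpha\in\mathsf{Pk}\}$.
- $X_{f\leftarrow v}=\{\alpha\beta\mid\beta\text{ is }\alpha\text{ with }f\text{ set to }v\}$.
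- $X_{p\&q}=X_p\cup X_q$ and $X_{p;q}=X_p\diamond X_q$.
- $X_{p\oplus_r q}$ is $X_p$ with probability $r$, and $X_q$ otherwise.
- $X_{p^*}=\bigcup_{n\ge0}X^1\diamond\dots\diamond X^n$, where the $X^i$ are copies of $X_p$ and the empty product is $X_{\mathsf{skip}}$.

**Lemma 3.2.** *The measure $\llbracket p\rrbracket(a)$ is the law of $X_p[a]$. Moreover, the following are equivalent:*

1. *$p\equiv q$;*
2. *$X_p$ and $X_q$ have the same law;*
3. *$\Pr(B\subseteq X_p)=\Pr(B\subseteq X_q)$ for every finite set $B$ of traces.*

*Proof.* We prove the first claim by induction on $p$. Atomic programs and choice are immediate. Parallel and sequential composition follow from independence and the identities

$$(X\cup Y)[a]=X[a]\cup Y[a],\qquad (X\diamond Y)[a]=Y[X[a]].$$

Since $\diamond$ distributes over unions, these cases show that $\llbracket p^{(n)}\rrbracket(a)$ is the law of $U_n[a]$, where $U_n=\bigcup_{i\le n}X^1\diamond\dots\diamond X^i$. The sets $U_n$ increase to $X_{p^*}$. A finite set of histories therefore lies in $X_{p^*}[a]$ iff it lies in some $U_n[a]$, which gives the case of the star.

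It follows that (2) implies (1). For the converse, take $a=\{\alpha::\alpha\mid\alpha\in\mathsf{Pk}\}$. Then $X[a]$ is the set of reversals of the traces in $X$, so its law determines that of $X$. Finally, (2) and (3) are equivalent because the events $B\subseteq X$ are closed under intersection and generate the Borel sets. ∎

Let $X^{\le\ell}$ be the set of traces in $X$ that log at most $\ell$ packets. The next lemma adapts the Markov chain method of [16].

**Lemma 3.3.** *The law of $X_p^{\le\ell}$ is a rational distribution on a finite set, computable from $p$ and $\ell$. In particular, inequivalence is recursively enumerable.*

*Proof.* The truncations of $X\cup Y$ and $X\diamond Y$ depend only on the truncations of $X$ and $Y$. In an induction on $p$, only the star therefore needs an argument.

The pairs $\big((X^1\diamond\dots\diamond X^n)^{\le\ell},\,U_n^{\le\ell}\big)$ form a finite Markov chain with computable rational transition probabilities. A set $B$ lies in $X_{p^*}^{\le\ell}$ iff the chain reaches a pair whose second component contains $B$. Such reachability probabilities are computable rationals, and inclusion–exclusion yields the law.

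By Lemma 3.2, two programs are inequivalent iff their truncated laws differ for some $\ell$. ∎

## 4 Undecidability

In this section there is a single field $f$, so packets are just values. We write a trace $v\,y\,v'$ with $y=y_1\dots y_m$ as a *rule* $v\xrightarrow{y}v'$. It is the only trace of the program

$$f=v;\ f\leftarrow y_1;\mathsf{dup};\ \dots;\ f\leftarrow y_m;\mathsf{dup};\ f\leftarrow v'.$$

Using $\&$, every finite set of rules is thus the language of a coin-free, star-free program.

Given finitely many such sets $E_\gamma$, let $\bigoplus_\gamma E_\gamma$ be a program that picks one of them by fair coins, each with positive probability. By Definition 3.1, the language of $(\bigoplus_\gamma E_\gamma)^*$ is obtained by drawing independent letters $\gamma_1,\gamma_2,\dots$ and collecting the traces of all finite paths whose $i$-th rule lies in $E_{\gamma_i}$.

### 4.1 One Loop

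An *instance* consists of a finite alphabet $\Gamma$, morphisms $g,h:\Gamma^*\to\{0,1\}^*$, and a complete DFA $(D,\delta,d_0,F)$ accepting a language $R\subseteq\Gamma^+$. A *solution* is a word $r\in R$ with $g(r)=h(r)$. The existence of a solution is $\Sigma^0_1$-hard in each of two special cases.

- **Case I:** $R=\Gamma^+$ and $|D|=2$. This is Post's correspondence problem [12].
- **Case II:** $g$ and $h$ map letters to words of length at most one. To reduce Post's problem to this case, write each of its pairs as a non-empty word over $\Gamma=\{0,1,\varepsilon\}^2$ whose projections spell the two components. Let $g,h$ be the projections, and let $R$ consist of the non-empty concatenations of these words.

**Theorem 4.1.** *Consider a coin-free program $q$ and a program $p=(f\leftarrow\mathsf{src});s^*;(f=\mathsf{out})$ with $s$ star-free. Suppose that one of the following is promised to hold:*

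- *(a) $p\equiv q$;*
- *(b) on every input consisting of one history, $p$ produces the output of $q$ with probability $0$.*

*Deciding whether (a) holds is $\Pi^0_1$-hard. It remains so under either of these restrictions:*

1. *there are ten packets and $q$ is fixed;*
2. *every trace of $s$ logs at most one packet.*

*Proof.* Fix an instance. The packets are the states in $D$ and the eight further values

$$0,\quad 1,\quad \bullet,\quad \mathsf{src},\quad \mathsf{out},\quad \mathsf{free},\quad \langle g\rangle,\quad \langle h\rangle.$$

The specification is

$$q=f\leftarrow\bullet;\mathsf{dup};\ (f\leftarrow\bullet;\mathsf{dup})^*;\ \big((f\leftarrow0;\mathsf{dup})\mathbin{\&}(f\leftarrow1;\mathsf{dup})\big)^*;\ f\leftarrow\mathsf{out}.$$

Its language is $Q=\{\alpha\,\bullet^i\,w\;\mathsf{out}\mid\alpha\in\mathsf{Pk},\ i\ge1,\ w\in\{0,1\}^*\}$.

Let $s=\bigoplus_{\gamma\in\Gamma\cup\{\#\}}E_\gamma$, where $\#$ is a new letter. In the rules below, $k$ ranges over $\{g,h\}$, $x$ ranges over $\{0,1\}$, and $\bar x=1-x$.

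For $\gamma\in\Gamma$, the set $E_\gamma$ contains:

- (E1) $\mathsf{src}\xrightarrow{\varepsilon}\mathsf{src}$, and $d\xrightarrow{\varepsilon}\delta(d,\gamma)$ for $d\in D$;
- (E2) $\langle k\rangle\xrightarrow{k(\gamma)}\langle k\rangle$;
- (E3) $\langle k\rangle\xrightarrow{y}\mathsf{out}$ and $\langle k\rangle\xrightarrow{y\bar x}\mathsf{free}$, for every prefix $yx$ of $k(\gamma)$.

The set $E_\#$ contains:

- (E4) $\mathsf{src}\xrightarrow{\bullet}v$ for $v\in\{\mathsf{src},\langle g\rangle,\langle h\rangle,d_0\}$;
- (E5) $\langle k\rangle\xrightarrow{x}\mathsf{free}$, and $d\xrightarrow{\varepsilon}\mathsf{free}$ for $d\in D\setminus F$.

Every set, including $E_\#$, also contains:

- (E6) $\mathsf{free}\xrightarrow{x}\mathsf{free}$ and $\mathsf{free}\xrightarrow{\varepsilon}\mathsf{out}$.

Almost surely the random sequence of letters has the form $r_0\#r_1\#r_2\#\cdots$ with $r_i\in\Gamma^*$. The blocks $r_i$ are independent and identically distributed, and every word has positive probability.

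A path from $\mathsf{src}$ to $\mathsf{out}$ must leave $\mathsf{src}$ at the $i$-th $\#$ for some $i\ge1$. It has then logged $\bullet^i$ and is about to read $r_i$. We determine which words $w\in\{0,1\}^*$ it can log afterwards.

- From $\mathsf{free}$, at any time, it can log every word before moving to $\mathsf{out}$, by (E6).
- From $d_0$, it logs nothing while reading $r_i$. It then reaches $\mathsf{free}$ if $r_i\notin R$, and has no continuation otherwise.
- From $\langle k\rangle$, it follows $k(r_i)$ by (E2) until it uses (E3) or (E5). The first rule of (E3) yields exactly the proper prefixes of $k(r_i)$. The second yields exactly the words that disagree with $k(r_i)$ at a position present in both. Rule (E5) yields exactly the proper extensions of $k(r_i)$. Together these are all words other than $k(r_i)$.

So a word $w$ is missed iff $r_i\in R$ and $w=g(r_i)=h(r_i)$. Almost surely, therefore,

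$$X_p=Q\setminus\{\alpha\,\bullet^i\,g(r_i)\;\mathsf{out}\mid\alpha\in\mathsf{Pk},\ i\ge1,\ r_i\text{ is a solution}\}.$$

If the instance has no solution, then (a) holds by Lemma 3.2. If it has a solution $r$, then almost surely $r_i=r$ for some $i\ge1$. For every $\alpha$, the language $X_p$ then lacks a trace of $Q$ that starts with $\alpha$, so (b) holds.

In Case I there are ten packets and $q$ is fixed. In Case II every rule logs at most one packet. ∎

### 4.2 Two Loops

Restriction (2) lets some iterations log nothing. The next result shows that drift can arise even when every iteration logs a packet.

We use the rectangle tiling problem in the following form [4]. We are given an alphabet $\Delta$, a relation $V\subseteq\Delta^2$, and a regular language $R\subseteq(\Delta^+\square)^+$, where $\square$ is a separator. A *tiling* is a word in $R$ whose rows have equal length and whose vertically adjacent letters are related by $V$. The language $R$ expresses the horizontal and border constraints. It is undecidable whether a tiling exists.

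**Proposition 4.2.** *It is undecidable whether a coin-free program is equivalent to a program $e_1;c^*;s^*;e_2$, where $e_1,e_2$ contain no $\mathsf{dup}$, $c$ is coin-free, and $c,s$ are star-free with every trace logging exactly one packet.*

*Proof.* Put $\Delta'=\Delta\cup\{\square\}$ and $V'=V\cup\{(\square,\square)\}$. Let $w\in R$ have its first separator at position $m$. Then $w$ is a tiling iff $(w_j,w_{j+m})\in V'$ for all $j\le|w|-m$.

Let $(D,\delta,d_0,F)$ be a complete DFA for $R$. The packets are the elements of $\Delta'$ and $D$, together with $\mathsf{first}$, $\mathsf{out}$, and $\mathsf{diff}_i,\mathsf{shift}_i$ for $i\in\{0,1\}$. Set

$$e_1=(f\leftarrow\mathsf{first})\mathbin{\&}(f\leftarrow\mathsf{diff}_0)\mathbin{\&}(f\leftarrow d_0).$$

The rules of $c$ are $\mathsf{first}\xrightarrow{x}\mathsf{first}$ for $x\in\Delta$, and $\mathsf{first}\xrightarrow{\square}\mathsf{shift}_0$. Let $s=\bigoplus_{\gamma\in\Delta'}E_\gamma$, where $E_\gamma$ contains, for every $x\in\Delta'$:

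- $d\xrightarrow{x}\delta(d,x)$ for $d\in D$;
- $\mathsf{diff}_i\xrightarrow{x}\mathsf{diff}_j$, where $j=1$ iff $i=1$ or $x\ne\gamma$;
- $\mathsf{shift}_i\xrightarrow{x}\mathsf{shift}_j$, where $j=1$ iff $i=1$ or $(\gamma,x)\notin V'$.

The program $e_2$ tests for $\{\mathsf{diff}_1,\mathsf{shift}_1\}\cup(D\setminus F)$ and then assigns $\mathsf{out}$.

Let $\rho=\gamma_1\gamma_2\cdots$ be the random sequence of the second loop. The language consists of the traces $\alpha\,w\;\mathsf{out}$ with $w\in\Delta'^*$ such that one of the following holds:

- $w\notin R$;
- $w$ is not a prefix of $\rho$;
- $w=uz$ with $u\in\Delta^*\square$, and $(\gamma_j,z_j)\notin V'$ for some $j\le|z|$.

If $w\in R$ is a prefix of $\rho$, the last condition says that $w$ is not a tiling. Hence $w$ is missed iff it is a tiling and a prefix of $\rho$. Every word is a prefix of $\rho$ with positive probability. The program is therefore equivalent to the coin-free program with language $\mathsf{Pk}\cdot\Delta'^*\cdot\mathsf{out}$ iff there is no tiling. ∎

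### 4.3 Consequences

**Corollary 4.3.** *Equivalence of ProbNetKAT programs is $\Pi^0_1$-complete. Moreover:*

1. *No algorithm assigns acceptors to programs, in a class with decidable isomorphism, such that programs are equivalent iff their acceptors are isomorphic.*
2. *No sound and complete proof system for equivalence has a recursively enumerable set of theorems.*
3. *No computable function of two inequivalent programs' sizes bounds the least $\ell$ at which their truncated laws differ.*
4. *The total variation distance between $\llbracket p\rrbracket(a)$ and $\llbracket q\rrbracket(a)$ cannot be computed with error less than $1/2$, even for a single input history.*

*Proof.* Completeness follows from Lemma 3.3 and Theorem 4.1. An algorithm as in (1) would decide equivalence. Together with Lemma 3.3, so would a proof system as in (2) or a bound as in (3). For (4), the distance in Theorem 4.1 is $0$ in case (a) and $1$ in case (b). ∎

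## 5 Guarded Programs

A program is *guarded* if it uses $\&$ and the star only within

$$\mathsf{if}\ b\ \mathsf{then}\ p\ \mathsf{else}\ q=(b;p)\mathbin{\&}(\neg b;q),\qquad \mathsf{while}\ b\ \mathsf{do}\ p=(b;p)^*;\neg b.$$

By induction, the language of a guarded program is *functional*: for each packet $\alpha$, it contains at most one trace starting with $\alpha$. As Section 2 shows, we must still account for correlations between different input packets.

### 5.1 Multi-Tape Series

Let $n=|\mathsf{Pk}|$ and let $M=(\mathsf{Pk}^*)^n$ be the direct product of $n$ free monoids. A series over $M$ is *proper* if its constant term is zero. It is *rational* if it is built from polynomials with rational coefficients by sums, products, and stars of proper series. The star of a matrix of proper rational series has rational entries, which can be computed [13]. We use the following result.

**Theorem 5.1 (Harju and Karhumäki [9]; see also [19]).** *Equality of rational series with coefficients in $\mathbb{Q}$ over a finite direct product of finitely generated free monoids is decidable.*

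For $I\subseteq\{1,\dots,n\}$, regard $(\mathsf{Pk}^*)^I$ as a submonoid of $M$. Define a matrix $S^I_p$, indexed by $\vec\alpha,\vec\beta\in\mathsf{Pk}^I$, by

$$S^I_p(\vec\alpha,\vec\beta)=\sum_{\vec u\in(\mathsf{Pk}^*)^I}\Pr\big(\alpha_iu_i\beta_i\in X_p\text{ for all }i\in I\big)\cdot\vec u.$$

For $I=\emptyset$ this is the constant $1$. If $p$ is guarded and $\vec\alpha$ is fixed, functionality makes the events for different $(\vec u,\vec\beta)$ disjoint. All coefficients in one row thus sum to at most $1$.

**Lemma 5.2.** *For guarded $p$, the entries of $S^I_p$ are rational series, computable from $p$.*

*Proof.* We use induction on $p$, for all $I$ at once. For atomic programs, each entry is zero or a monomial. Choice gives a convex combination.

For sequencing, $S^I_{p;q}=S^I_pS^I_q$. Indeed, the event for $p;q$ is a union over intermediate packets and splittings of the logs. This union is disjoint because $X_p$ is functional, and each of its members is an intersection of independent events for $p$ and $q$.

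For $\mathsf{if}\ b\ \mathsf{then}\ p\ \mathsf{else}\ q$, fix $\vec\alpha$ and let $J=\{i\in I\mid\alpha_i\text{ satisfies }b\}$. By independence of the branches, the entry at $(\vec\alpha,\vec\beta)$ is

$$S^J_p(\vec\alpha|_J,\vec\beta|_J)\cdot S^{I\setminus J}_q(\vec\alpha|_{I\setminus J},\vec\beta|_{I\setminus J}).$$

For $\mathsf{while}\ b\ \mathsf{do}\ p$, call a tuple *finished* if none of its components satisfies $b$. Let $E$ be the diagonal 0–1 matrix that selects the finished tuples. Let $A$ be the matrix of $\mathsf{if}\ b\ \mathsf{then}\ p\ \mathsf{else}\ \mathsf{skip}$, with the rows of finished tuples set to zero. The matrix of the loop is

$$W=\sum_{m\ge0}A^mE,$$

since the $m$-th term accounts for the outcomes in which the tuple first becomes finished after $m$ iterations.

The entries of $A$ need not be proper. Write $A=A_0+A_+$, where $A_0$ is the substochastic matrix of constant terms. Let $Z$ be the union of the *closed classes* of $A_0$: the strongly connected sets within which every row sums to $1$.

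Rows of $A_+$ indexed by $Z$ vanish, since the total mass of a row is at most $1$. So do those rows of $E$, since a finished tuple has a zero row in $A$. As $A_0$ never leaves $Z$, the rows of $A^mE$ indexed by $Z$ vanish for every $m$. We may therefore set those rows of $A$ to zero without changing $W$.

Now $A_0$ has no closed class, so $N=\sum_mA_0^m=(1-A_0)^{-1}$ is a computable matrix of rational numbers. Regrouping non-negative terms gives $W=(NA_+)^*NE$. The entries of $NA_+$ are proper, so those of $W$ are rational. ∎

### 5.2 Deciding Equivalence

**Theorem 5.3.** *Equivalence of guarded programs is decidable.*

*Proof.* We check condition (3) of Lemma 3.2. If $B$ contains two traces with the same first packet, both probabilities are $0$. Otherwise $|B|\le n$, and $\Pr(B\subseteq X_p)$ is a coefficient of some $S^I_p$. Conversely, every such coefficient is a containment probability. Hence $p\equiv q$ iff $S^I_p=S^I_q$ for all $I$. This is decidable by Lemma 5.2 and Theorem 5.1. ∎

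## 6 Synchronous Programs

Call a program *flat* if no $\mathsf{dup}$ occurs under a star. Its logs have bounded length, so by Lemma 3.3 its language takes finitely many values, with computable probabilities. A flat program is *one-hop* if, almost surely, each of its traces logs exactly one packet.

**Definition 6.1 (Synchronous Program).** The synchronous programs form the least class that

- contains all flat programs, all coin-free programs, and $s^*$ for every one-hop $s$;
- is closed under $\&$ and $\oplus_r$; and
- is closed under sequential composition with a flat program on either side.

For example, let a routing policy $p$ and a topology $t$ be any programs without $\mathsf{dup}$. Then the network model $\mathit{in};(\mathsf{dup};p;t)^*;\mathsf{dup};p;\mathit{out}$, with tests $\mathit{in}$ and $\mathit{out}$, is synchronous.

### 6.1 Clocked Automata

A *clocked automaton* consists of a finite alphabet $\Gamma$ of coins, a rational distribution $\nu$ on $\Gamma$, and an NFA $\mathcal N$ over $\Gamma\times\mathsf{Pk}$ that accepts only words of length at least two. For $\rho=\gamma_1\gamma_2\cdots\in\Gamma^\omega$, put

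$$L(\rho)=\{w_1\dots w_m\mid\mathcal N\text{ accepts }(\gamma_1,w_1)\dots(\gamma_m,w_m)\}.$$

The automaton *realises* $p$ if $L(\rho)$ has the law of $X_p$ when the coins are drawn independently from $\nu$.

**Lemma 6.2.** *Every synchronous program is realised by a computable clocked automaton.*

*Proof.* We follow Definition 6.1.

*Base cases.* A coin-free program denotes a computable regular set of traces [6], so a one-letter $\Gamma$ suffices. For a flat program, let the coins be the values of its language. The NFA stores the first coin and checks that the word belongs to it.

For $s^*$, let the coins be the values of $X_s$. The NFA ignores the first coin and stores the first packet. With $\alpha$ stored, on reading $(S,\pi)$ it may store any $\beta$ with $\alpha\pi\beta\in S$. If $\pi=\alpha$, it may instead move to an accepting state with no successors. This is correct because a trace with $m$ logged packets arises from exactly $m$ iterations.

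*Parallel composition and choice.* Use pairs of independent coins and take the union of the two NFAs. For $\oplus_r$, add a third component of bias $r$, whose value in the first coin selects one of the NFAs.

*Composition with a flat program $e$.* Let $\mathcal N$ realise $t$. Extend the coins by an independent value of $X_e$, and store the value $B$ found in the first coin. Below, $u$ and $z$ are non-empty words.

- A word lies in $L(\rho)\diamond B$ iff it is $uz$ with $u\beta\in L(\rho)$ and $\beta z\in B$ for some packet $\beta$. The new NFA simulates $\mathcal N$ on $u$. At the first position of $z$, it checks that $\mathcal N$ accepts after reading the current coin paired with a guessed $\beta$. It compares $\beta z$ with the finite set $B$ in its control.
- A word lies in $B\diamond L(\rho)$ iff it is $uz$ with $u\beta\in B$ and $\beta z\in L(\rho)$ for some $\beta$. The new NFA guesses $u\beta\in B$, checks $u$, and simulates $\mathcal N$ on $\beta z$. The simulation needs each coin $|u|-1$ positions after it appears. This delay is bounded, so the pending coins fit in a finite queue. ∎

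### 6.2 Encoding Finite Languages

Coins cannot be observed, and equivalent programs may use different ones. We need an encoding of the observed language that does not depend on the program.

Fix an order on $\mathsf{Pk}$ and write $[m]=\{1,\dots,m\}$. A *layer* is a tuple $(m,m',\delta,F)$ with $\delta:[m]\times\mathsf{Pk}\to[m']$ and $F\subseteq[m']$. A non-empty word $c=c_1\dots c_\ell$ of layers $c_i=(m_i,m'_i,\delta_i,F_i)$ is *reduced* if:

- (R1) $m_1=1$, and $m_{i+1}=m_i'$ for $i<\ell$;
- (R2) each $\delta_i$ is surjective, and its values first appear in increasing order when its arguments are listed lexicographically;
- (R3) any two distinct elements of $[m'_i]$ are separated by $F_i$, or else $i<\ell$ and they have different successors under $\delta_{i+1}$ for some packet.

Such a word is a deterministic automaton with levels $0,\dots,\ell$ and accepting states $F_i$ at level $i$. Let $L(c)$ be the set of non-empty words that it accepts.

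**Lemma 6.3.** *Every set $Z$ of non-empty words of length at most $\ell$ is $L(c)$ for exactly one reduced word $c$ of length $\ell$. Its states at level $i$ correspond bijectively to the residuals $u^{-1}Z$ with $|u|=i$.*

*Proof.* Take those residuals as states, with the usual transitions and acceptance, and number each level in turn as (R2) requires. Distinct residuals differ on the empty word or in some derivative, so (R3) holds.

Conversely, let $c$ be reduced with $L(c)=Z$. Every state is reachable by (R2). By (R3) and downward induction on the level, distinct states of one level accept distinct languages. The states are therefore the residuals, and (R2) fixes their numbering by upward induction. ∎

**Definition 6.4 (Characteristic Series).** For a program $p$ and a word $c$ of layers, let

$$\sigma_p(c)=\Pr\big(X_p\cap\mathsf{Pk}^{\le|c|}=L(c)\big)$$

if $c$ is reduced, and $\sigma_p(c)=0$ otherwise.

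By Lemmas 3.2 and 6.3, we have $p\equiv q$ iff $\sigma_p=\sigma_q$.

### 6.3 The Canonical Automaton

A series recognised by a finite $\mathbb{Q}$-weighted automaton has a minimal such automaton. It is computable and unique up to a change of basis, and equality of such series is decidable [14]. Its state space is spanned by the residuals of the series. In the terminology of [20], it arises by choosing a basis for the minimal bialgebra over the free vector space monad.

**Theorem 6.5.** *For every synchronous program $p$, the series $\sigma_p$ is recognised by a computable $\mathbb{Q}$-weighted automaton over a finite set of layers. Let $\mathcal W_p$ be its minimisation. Then synchronous programs $p,q$ are equivalent iff $\mathcal W_p\cong\mathcal W_q$. In particular, their equivalence is decidable.*

*Proof.* Take a clocked automaton for $p$ and determinise its NFA to a complete DFA $\mathcal D$ with $k$ states.

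Fix $\rho$ and $\ell$, and put $Z=L(\rho)\cap\mathsf{Pk}^{\le\ell}$. For $|u|=i$, the residual $u^{-1}Z$ is determined by the state that $\mathcal D$ reaches on $(\gamma_1,u_1)\dots(\gamma_i,u_i)$. By Lemma 6.3, the code of $Z$ uses only layers with $m,m'\le k$. Let $\Lambda$ be this finite set of layers.

We construct a DFA $\mathcal C$ that reads $(\gamma_1,c_1)\dots(\gamma_\ell,c_\ell)\in(\Gamma\times\Lambda)^*$. After $i$ letters it remembers:

- the layer $c_i$, which lets it check (R1)–(R3);
- the set of pairs $(j,d)$ such that some $u\in\mathsf{Pk}^i$ leads $c$ to state $j$ at level $i$ and leads $\mathcal D$ to state $d$.

The second component is updated from $\gamma_{i+1}$ and $c_{i+1}$ alone. The automaton rejects permanently if it meets a pair whose components disagree on acceptance. It thus accepts iff $c$ is reduced and $L(c)=L(\rho)\cap\mathsf{Pk}^{\le\ell}$.

Now sum out the coins. Keep the states, initial state and accepting states of $\mathcal C$. Give the transition from $x$ to $y$ on $\lambda\in\Lambda$ the weight

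$$\sum\{\nu(\gamma)\mid\mathcal C\text{ moves from }x\text{ to }y\text{ on }(\gamma,\lambda)\}.$$

Since $\mathcal C$ is deterministic, the weight of $c$ is the probability of the coin words accepted together with $c$. This is $\sigma_p(c)$.

Layers outside $\Lambda$ are given zero matrices. The remaining claims follow from Definition 6.4 and the uniqueness of minimal weighted automata. ∎

### 6.4 Learning $\mathcal W_p$

A *value query* for $c$ returns $\sigma_p(c)$, the probability of one finite observation. An *equivalence query* submits a weighted automaton and returns either *yes* or a word on which it differs from $\sigma_p$. By Theorem 6.5, a teacher who knows $p$ can answer both effectively.

**Corollary 6.6.** *For synchronous $p$, the automaton $\mathcal W_p$ can be learned with a number of queries polynomial in its dimension, the number of layers occurring in the support of $\sigma_p$, and the length of the longest counterexample.*

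*Proof.* Over a known alphabet, weighted automata over a field are learnable with polynomially many queries in these parameters [2, 3]. Start with the empty alphabet, run that algorithm, and let hypotheses be zero on all other layers.

A counterexample that contains a new layer lies in the support of $\sigma_p$. In that case, add its layers to the alphabet and restart. Each restart adds a layer of the support, and restricting the alphabet never increases the minimal dimension. ∎

## 7 Related Work

ProbNetKAT was introduced by Foster et al. [5], and its domain-theoretic semantics is due to Smolka et al. [15]. Definition 3.1 is a randomised form of the language model of NetKAT [1, 6]. Smolka et al. decided equivalence for programs without $\mathsf{dup}$ [16] and implemented the guarded, history-free case [17]. Theorem 6.5 contains the first of these fragments, and Theorem 5.3 contains the second.

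The closest negative result is Kahn's [10]. By embedding Post's problem and probabilistic finite automata, it shows that intersection of supports, certain probability bounds and certain comparisons of programs are undecidable. It does not settle equivalence.

The device behind Theorem 4.1, generating every word except the image under a morphism, comes from the classical undecidability proofs for transducers by Fischer and Rosenberg [7] and Griffiths [8]. What is new here is that a shared coin supplies the transducer's input, that restarts produce a 0–1 gap, and that the specification can be taken coin-free.

Theorem 5.3 rests on the equivalence theorem for multi-tape automata [9, 19]. The bounded queue in Lemma 6.2 is the standard resynchronisation of relations with bounded delay [13].

On the learning side, Moeller et al. [11] learn automata for non-probabilistic NetKAT. For uninterpreted probabilistic guarded programs, Różowski et al. [18] decide and axiomatise bisimilarity.

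## 8 Discussion and Future Work

Program equivalence in ProbNetKAT is undecidable, so the method of [20] cannot extend to the whole language. Decidability returns if programs are guarded or synchronous, and in the synchronous case the method applies in full.

Several questions remain open. Our decision procedures are not optimised: the construction of $\mathcal W_p$ involves nested powerset constructions, and Corollary 6.6 is polynomial in the size of $\mathcal W_p$, not of $p$. For guarded programs we have decidability, but neither a minimal acceptor for the joint behaviour of several packets nor an efficient learner.

We also do not know whether equivalence is decidable when all loops are guarded but $\&$ may be used freely outside them. Different copies of a packet can then produce the same history, which defeats the counting in Lemma 5.2.

Finally, both reductions use the fact that one coin acts on an entire set of histories. This is the standard semantics of the language. A variant in which every history tosses its own coin may have a decidable theory.
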